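\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sD}{\sqrt{\Delta}}

\title{The wave equation on subextremal Kerr spacetimes\\ with time-dependent first order terms of critical spatial decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a non-degenerate integrated decay estimate for $\Box_g\phi=\epsilon\beta^a\partial_a\phi$ on every subextremal Kerr exterior. The vectorfield $\beta$ need not have any symmetry, sign, null structure or decay in time, and it falls off only at the scale-critical rate $1/r$. The estimate holds with the weight $r^{-1-\delta}$ once $\delta\geq C\epsilon$, and can fail for $\delta\leq\epsilon$. The rate $1/r$ is optimal: any slower rate admits exponentially growing solutions for every $\epsilon>0$.
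\end{abstract}

\section{Introduction}
Boundedness and integrated local energy decay (ILED) for the free wave equation are known on the whole subextremal Kerr family \cite{DRSR}. It is natural to ask how far this theory extends to
\begin{equation}\label{perturbed}
\Box_g\phi=\epsilon\beta^a\partial_a\phi+F,
\end{equation}
where $\epsilon$ is small but the vectorfield $\beta$ does not decay in time. Since the free estimate degenerates at trapping, the new term cannot simply be absorbed. Holzegel and Kauffman \cite{HK20} overcame this on Schwarzschild by commuting with a special vectorfield. They assume $\beta^t,\beta^r=O(r^{-2})$, and $O(r^{-3/2})$ for the angular part. In \cite{HK23} they reached the full range $|a|<M$, for stationary and axisymmetric $\beta$ of size $O(r^{-1-\alpha})$ with $\alpha>0$.

Both results concern \emph{short-range} perturbations, whose size is integrable in $r$. A condition of this type is also imposed in the theory for non-trapping backgrounds \cite{MST}. It excludes the fall-off of radiation itself. For instance, the linearisation of a quadratic derivative nonlinearity at a persistently radiating wave has coefficients of the form $b(t-r^\star,\theta,\varphi)/r$.

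In this paper we prove ILED at the endpoint $\alpha=0$, for all $|a|<M$ and without symmetry assumptions on $\beta$; see Theorem \ref{main}. Coefficients of the radiative form above are included. Proposition \ref{sharp} shows that the decay assumption cannot be weakened further.

The new difficulty is present already on Minkowski space. Schematically, the standard estimate is
\begin{equation}\label{standard}
\iint r^{-1-\delta}|\partial\phi|^2\lesssim \text{data}+\iint r^{1+\delta}|\Box\phi|^2 .
\end{equation}
For $|\beta|\sim 1/r$ the last term becomes $\epsilon^2\iint r^{-1+\delta}|\partial\phi|^2$, which the left hand side does not control. One would like the weight $r^{1-\delta}$ on the right, but that estimate is false, because a distant source can emit an incoming wave.

Our main observation is that it becomes true if the source is also controlled after one application of a vectorfield $V\sim r(\partial_t+\partial_r)$. Such a source emits little incoming radiation. Moreover, $\partial\phi$ inherits the same regularity. We thus obtain an estimate for the free equation in which $r\partial\phi$ and $r^2\Box_g\phi$ are measured in \emph{the same norm} (Theorem \ref{free}). This norm is stable under multiplication by the components of $r\beta$, and the main theorem follows by absorption.

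Several ingredients come from earlier work. The commutators which we use at infinity and at trapping are, up to normalisation, those of \cite{HK20,HK23}. So are the scheme of combining a damped energy identity with a Lagrangian and a Hardy estimate, and the use of a Coifman--Meyer type bound to pass a Fourier multiplier through a coefficient. See \cite{Dyatlov} for a microlocal counterpart at trapping. Energies with a slowly decaying weight were used by Keir \cite{Keir} for the weak null condition, and regularity relative to the outgoing phase underlies Vasy's approach to limiting absorption \cite{Vasy}. What is new is the estimate with the weight $r^{1-\delta}$ on the source, uniformly down to zero frequency and with constant $O(1/\delta)$.

Critical coefficients have been studied under other hypotheses. Van de Moortel \cite{VdM} derives decay rates on spherically symmetric backgrounds, \emph{assuming} energy boundedness and ILED, with an $O(r^{-2})$ coefficient in front of the derivative transversal to the outgoing cones. Hintz's theory \cite{Hintz1,Hintz2} concerns operators which settle down to a stationary model.

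\section{Preliminaries}
We use units in which $M=1$ and fix $|a|<1$. In Boyer--Lindquist coordinates $(t,r,\theta,\varphi)$ set
\[
\Delta=r^2-2r+a^2,\qquad \rho^2=r^2+a^2\cos^2\theta,\qquad \varpi^2=r^2+a^2,\qquad \Omega=\frac{\sD}{r},\qquad \frac{dr^\star}{dr}=\frac{\varpi^2}{\Delta}.
\]
Let $r_+\in(1,2]$ be the larger root of $\Delta$, and let $\mathcal M=\{r\geq r_+\}$ be the Kerr exterior including the future event horizon. Note that $\Omega\leq1$. Fix a time function $t^*$, regular on $\mathcal M$ and with spacelike level sets $\Sigma_\tau$, such that $t^*-t$ depends only on $r$ and vanishes for large $r$. Fix also a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\chi_s=\chi(r/s)$. Functions may be complex valued. Constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $a$, except in Sections \ref{sec:sharp} and \ref{sec:final}.

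\subsection{The assumption on $\beta$}
Let $T=\partial_t$, $\Phi=\partial_\varphi$ and $\mathcal K=\varpi^2T+a\Phi$. The principal null vectorfields
\[
Y=\partial_r-\frac{\mathcal K}{\Delta},\qquad V=\frac{\Delta\partial_r+\mathcal K}{r}=\frac{\Delta Y+2\mathcal K}{r}
\]
are smooth on $\mathcal M$, and $Y$ is transversal to the horizon. We use the frame
\[
Z=(Z_1,Z_2,Z_3,Z_4)=\Big(rT,\ rY,\ \partial_\theta,\ \frac{\Phi}{\sin\theta}\Big),\qquad |\partial\phi|:=r^{-1}|Z\phi| .
\]
Thus $|\partial\phi|^2$ is the usual non-degenerate energy density. We assume that $\beta$ is a smooth, possibly complex, vectorfield on $\mathcal M$ with
\begin{equation}\label{beta}
\rho^2\beta=\sum_{j=1}^4b_jZ_j,\qquad |b_j|+|Tb_j|+|a\Phi b_j|+|Vb_j|\leq1 .
\end{equation}
So $\beta$ has size $1/r$. Since $V(t-r^\star)=0$, the $b_j$ may oscillate in retarded time for all times.

The wave operator is
\[
\rho^2\Box_g=rVY+2(r-1)Y+2rT-\mathcal L,\qquad
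-\mathcal L=\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+\Big(a\sin\theta\,T+\frac{\Phi}{\sin\theta}\Big)^2 .
\]
We have $[V,\mathcal L]=0$ and $[V,Y]=-(1-a^2r^{-2})(Y+2T)+2ar^{-2}\Phi$. Consequently
\begin{equation}\label{Vcomm}
|[V,Z_j]\phi|\lesssim|Z\phi|,\qquad |[\rho^2\Box_g,V]\phi|\lesssim|ZV\phi|+|Z\phi| .
\end{equation}

\subsection{The separated equation}
On functions proportional to $e^{-i\omega t+im\varphi}$, with $\omega\in\mathbb R\setminus\{0\}$, the operator $\mathcal L$ has the quadratic form $\int_{S^2}|\partial_\theta S|^2+|(\frac m{\sin\theta}-a\omega\sin\theta)S|^2$. It has an orthonormal basis of eigenfunctions $S_{m\ell}$, $\ell\geq|m|$, with eigenvalues $\lambda\geq0$. By the min-max principle and the triangle inequality,
\begin{equation}\label{eigen}
\big|\sqrt\lambda-\sqrt{\ell(\ell+1)}\big|\leq|a\omega|,\qquad\text{so that}\qquad |m|\leq\sqrt\lambda+|a\omega| .
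\end{equation}
Set
\[
K=\varpi^2\omega-am,\qquad D=\sD\,\partial_r,\qquad \mu=\frac{r-1}{\sD},\qquad p_0=\frac K{\sD},\qquad n=(\lambda+r^2\omega^2)^{1/2}.
\]
Note that $D\mu=-(1-a^2)/\Delta<0$. On radial coefficients, $Y$ acts as $\partial_r+iK/\Delta$, and $V$ acts as $\Omega W_0$ with $W_0=D-ip_0$. The coefficients $u$ of $\phi$ and $f$ of $\rho^2\Box_g\phi$ are related by
\begin{equation}\label{ode}
Pu:=(\Delta u_r)_r+(p_0^2-\lambda)u=D^2u+\mu Du+(p_0^2-\lambda)u=f,
\end{equation}
or equivalently
\begin{equation}\label{ode2}
\Big(\partial_r-\frac{iK}\Delta\Big)(\Delta Yu)=f+(2i\omega r+\lambda)u .
\end{equation}
The counterpart of $Z\phi$ is the vector
\[
\nabla u:=(rYu,\ r\omega u,\ \sqrt\lambda\,u),
\]
on which operators act componentwise.

We call $u$ \emph{regular} if $e^{i\int K/\Delta\,dr}u$ is smooth on $[r_+,\infty)$. We call $u$ \emph{outgoing} if, for large $r$, $Pu=0$ and $u=e^{i\omega r^\star}r^{-1}(c_\infty+O(r^{-1}))$. In that case $e^{-i\omega r^\star}u$ is a symbol of order $-1$, so $u$, $W_0u$ and their $r$-derivatives decay at least like $1/r$.

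\subsection{The commutator at trapping}
We recall the construction of \cite{HK23} in a form convenient for us. Write $K=\omega(r^2-z)$, where $z=am/\omega-a^2$. Then
\begin{equation}\label{Dp0}
Dp_0=\frac{(r-1)\,\omega\,(z-z_*(r))}{\Delta},\qquad z_*(r)=r^2-\frac{2r\Delta}{r-1},\qquad \frac{dz_*}{dr}=-2(r-1)-\frac{2(1-a^2)}{(r-1)^2}<0 .
\end{equation}
So $z_*$ maps $(r_+,\infty)$ diffeomorphically onto $(-\infty,r_+^2)$. For $z<r_+^2$, the positive function $p_0/\omega$ has a unique critical point $r_0=z_*^{-1}(z)$, which is a non-degenerate minimum. The quartic $K^2-p_0(r_0)^2\Delta$ has no cubic term. It therefore equals $G^2$, where
\[
G=\omega(r-r_0)\sqrt{r^2+2r_0r+k},
\]
$k$ is a smooth function of $z$, and the radicand is positive on $[r_+,\infty)$. Define
\[
p=\frac G{\sD},\qquad W=D-ip,\qquad\text{so that}\qquad \Omega W=V+\frac{i(K-G)}r .
\]
For $a=0$ one finds $G=\omega(r-3)\sqrt{r^2+6r}$, and $W$ is the vectorfield of \cite{HK20}. The following hold uniformly for $z$ in compact subsets of $(-\infty,r_+^2)$.
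\begin{itemize}
\item[(W1)] $p^2-p_0^2$ is independent of $r$.
\item[(W2)] $(K-G)/\omega$ and $(K+G)/(\omega\Delta)$ are smooth functions of $z$ and $1/r\in[0,1/r_+]$.
\item[(W3)] $Dp/\omega\approx r\Omega^{-2}$.
\end{itemize}
Indeed, (W2) follows from $G=\omega(r^2+O(1))$ and $G(r_+)=-K(r_+)$. The identity $pDp=p_0Dp_0$ and \eqref{Dp0} give $Dp/\omega>0$ for $r\neq r_0$. The formula $Dp=G_r-(r-1)G/\Delta$ then gives (W3) near $r_0$, near $r_+$ and near infinity.

\subsection{The estimate for the free equation}
We use the following result of Dafermos, Rodnianski and Shlapentokh-Rothman \cite{DRSR}. For the inhomogeneous version see \cite[Theorem D.1]{DHRT}. We need it only in the weak form in which the source term has been estimated by Cauchy--Schwarz.

\begin{theorem}[\cite{DRSR,DHRT}]\label{blackbox}
There is a compact interval $I\subset(r_+,\infty)$ with the following property. Let $\mathcal S$ be the initial hypersurface of \cite{DHRT}, which is spacelike for bounded $r$ and outgoing null for large $r$. Let $\phi$ be smooth with finite energy flux $E$ through $\mathcal S$, and let $F=\Box_g\phi$ be supported in $\{r\leq R_1\}$. Let $\mathcal R$ be the part of $\{r\le R_1\}$ between $\mathcal S$ and its translate by time $\tau>0$. Then
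\[
\int_{\mathcal R}1_{r\notin I}|\partial\phi|^2+|\phi|^2\leq C(a,R_1)\Big(E+\|F\|_{L^2(\mathcal R)}\big\||\partial\phi|+|\phi|+|F|\big\|_{L^2(\mathcal R)}\Big).
\]
\end{theorem}

We also use a qualitative fact \cite[Theorem 3.2 and Section 5]{DRSR}. Suppose that $\phi$ is smooth, vanishes for $t^*\leq0$, and that $\Box_g\phi$ has compact support. Then $\phi$ and all its derivatives are square integrable in time, locally in $r\geq r_+$, and its radial coefficients are regular and outgoing for almost every $\omega$.

Fix $\Theta_0\in C_c^\infty((-\infty,r_+^2);[0,1])$ equal to $1$ on a neighbourhood of $z_*(I)$, and set
\[
\Theta=\Theta_0(z)\chi(|\omega|),\qquad \nu=(1+\omega^2+a^2m^2)^{1/2},\qquad A=\Theta\,\Omega W=\Theta V+i\Theta\frac{K-G}r .
\]
We use the same letters for the corresponding Fourier multipliers in $(t,\varphi)$. On the support of $\Theta$ we have $\nu\approx|\omega|$. Hence $\Theta$ is a symbol of order $0$ in $(\omega,am)$, and by (W2), $\Theta(K-G)/r$ is a symbol of order $1$, uniformly in $r$.

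\section{Energies}
Let $0<\delta\leq\frac14$. Integrals over $\Sigma_\tau$ are taken with respect to $r^2dr\,d\sigma$, where $d\sigma=\sin\theta\,d\theta\,d\varphi$. Define
\begin{align*}
\mathbb E_\delta[\phi](\tau)&=\int_{\Sigma_\tau}r^{-\delta}|\partial\phi|^2,\qquad\qquad
\mathbb I_\delta[\phi]=\int_0^\infty d\tau\int_{\Sigma_\tau}r^{-1-\delta}|\partial\phi|^2,\\
\mathbb D_\delta[\phi]&=\mathbb E_\delta[\phi](0)+\mathbb E_\delta[T\phi](0)+\mathbb E_\delta[V\phi](0)+\int_{\Sigma_0}r^{-2-\delta}|\phi|^2,\\
\mathbb N_\delta[F]&=\int_0^\infty d\tau\int_{\Sigma_\tau}r^{1-\delta}\big(|F|^2+|TF|^2+|VF|^2\big).
\end{align*}
Neither $\mathbb E_\delta$ nor $\mathbb I_\delta$ degenerates at the horizon or at trapping. For functions on $\mathcal M$ we also set
\[
\|f\|^2=\int_{\mathcal M}r^{-1-\delta}|f|^2\,dt^*dr\,d\sigma,\qquad \tn f=\|f\|+\|\nu^{-1}Vf\|+\|Af\| .
\]
For functions of $r$ at a fixed frequency we use the same notation, with $\|f\|^2=\int r^{-1-\delta}|f|^2dr$. A subscript, as in $\|f\|_I$ or $\|f\|_{\leq s}$, restricts the range of $r$.

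\section{Main Theorem}
\begin{theorem}\label{main}
Let $|a|<M=1$. There are constants $\delta_0\in(0,\frac14]$ and $c>0$, depending only on $a$, such that the following holds. Let $\beta$ satisfy \eqref{beta}, and let
\[
0<\delta\leq\delta_0,\qquad 0\leq\epsilon\leq c\,\delta .
\]
Then every smooth solution of \eqref{perturbed} on $\{t^*\geq0\}$ satisfies
\begin{equation}\label{mainest}
\sup_{\tau\geq0}\mathbb E_\delta[\phi](\tau)+\mathbb I_\delta[\phi]\lesssim\delta^{-2}\big(\mathbb D_\delta[\phi]+\mathbb N_\delta[F]\big).
\end{equation}
\end{theorem}

Taking $\delta=\epsilon/c$ and using finite speed of propagation, we obtain:

\begin{corollary}
Let $0<\epsilon\leq c\delta_0$ and $F=0$, and let the data have compact support. Then the energy in any bounded range of $r$ is bounded and integrable in time, and the total energy is at most $C(1+\tau)^{\epsilon/c}$, with $C$ independent of $\tau$.
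\end{corollary}

Theorem \ref{main} rests on an estimate for the free operator which loses neither weights nor derivatives.

\begin{theorem}\label{free}
Let $0<\delta\leq\delta_0$. If $\phi$ is smooth on $\mathcal M$, vanishes for $t^*\leq0$, and $\Box_g\phi$ has compact support, then
\[
\tn{Z\phi}\lesssim\delta^{-1}\tn{\rho^2\Box_g\phi}.
\]
\end{theorem}

Finally, the linear relation between $\epsilon$ and $\delta$, the rate $1/r$, and the bound on $Vb_j$ are all needed.

\begin{proposition}\label{sharp}
Let $|a|<1$ and $0<\epsilon\le1$.
\begin{itemize}
\item[(i)] The vectorfield $\beta=-r\rho^{-2}T$ satisfies \eqref{beta}. For $0<\delta\leq\epsilon$ there is a solution with $\mathbb D_\delta[\phi]+\mathbb N_\delta[F]<\infty$ and $\mathbb I_\delta[\phi]=\infty$.
\item[(ii)] Let $\gamma(r)\geq0$ be any smooth function with $\gamma\to\infty$ and $\gamma=o(r)$ as $r\to\infty$. For $\beta=-\gamma r\rho^{-2}T$ and $F=0$ there is a smooth solution which decays exponentially in $r$ and grows exponentially in $t^*$.
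\item[(iii)] Such a solution also exists for some complex $\beta$ whose coefficients $b_j$ are compactly supported functions of $r$ with $|b_j|+|\partial_rb_j|\leq1$.
\end{itemize}
\end{proposition}

\section{Proof of the main theorem}
Until the end of Section \ref{sec:free} we work at a fixed frequency $(\omega,m,\lambda)$ with $\omega\neq0$. All constants are independent of the frequency and of $\delta$.

\subsection{The commuted equation}
By (W1), we can factor $P=(D+\mu+ip)W+iG_r+\text{const}$. Since $[W,D+\mu+ip]=D\mu+2iDp$, it follows that
\begin{equation}\label{commuted}
(P+2iDp+D\mu)Wu=WPu-i\sD\,G_{rr}u .
\end{equation}
From $\sD\,Y=D+ip_0$ we also get
\begin{equation}\label{WY}
\Omega W(rYu)=(D+ip_0)Wu+i(Dp+Dp_0)u+\Big(\frac\Delta r-r+1\Big)Yu .
\end{equation}
Both identities also hold, at every frequency, with $(W,p,G)$ replaced by $(W_0,p_0,K)$.

Suppose $(P+2iDp+D\mu)v=g$ on $(s,\infty)$. Multiplying by $w\bar v$ with $w$ real and integrating in $r$ gives
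\begin{align}
2\int w\,Dp\,|v|^2&=\Im\mathcal B,\label{im}\\
\int w\big(|Dv|^2+(\lambda-p_0^2-D\mu)|v|^2\big)&=-\Re\mathcal B,\label{re}
\end{align}
where
\[
\mathcal B=\int w_r\sD\,\bar vDv+\int w\bar vg+\big(w\sD\,\bar vDv\big)\big|_{r=s}.
\]
There is no contribution from infinity if $v$ and $v_r$ decay like $1/r$ and $w\to0$, as will always be the case. For solutions of $Pu=f$ the same identities hold with $Dp$ and $D\mu$ deleted.

\subsection{The estimate for large $r$}
This is the step which produces the critical weight.

\begin{lemma}\label{far}
There is $R_0$, depending only on $a$, with the following property. Let $s\geq R_0$ and $\lambda+s^2\omega^2\geq1$. Let $f$ be smooth and compactly supported on $[s,\infty)$, with $f(s)=0$. Then $Pu=f$ has a unique outgoing solution on $[s,\infty)$ with $u(s)=0$, and on this interval
\[
\|\nabla u\|+\nu^{-1}\|V\nabla u\|\lesssim\delta^{-1}\|f\|+\nu^{-1}\|Vf\| .
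\]
\end{lemma}

\begin{proof}
A non-trivial outgoing homogeneous solution has constant flux $\Delta\Im(\bar uu_r)=\omega|c_\infty|^2\neq0$, so it does not vanish at $s$. This gives existence and uniqueness.

On $[s,\infty)$ we have $n\geq1$. By \eqref{eigen} also $|m|\lesssim n$ and $\nu\lesssim n$. Since $|\omega|\leq n/r$,
\begin{equation}\label{asym}
K=r^2\omega+O(n),\qquad p_0=r\omega+O(n/r),\qquad Dp_0=r\omega+O(n/r),\qquad |\mu-1|+|D\mu|\lesssim r^{-2}.
\end{equation}
Write $X(u)^2=\|Du\|^2+\|nu\|^2$, so that $X(u)\approx\|\nabla u\|$. Put $v=(W_0+1)u$. Both $X(u)$ and $X(v)$ are finite, because $u$ is outgoing. By \eqref{commuted},
\[
(P+2iDp_0+D\mu)v=g:=(W_0+1)f+\big(2iDp_0-2i\omega\sD+D\mu\big)u .
\]
The leading terms in the last bracket cancel, leaving $O(n/r)$. Hence
\begin{equation}\label{gbound}
\|g\|\lesssim\|Vf\|+\|f\|+s^{-1}X(u).
\end{equation}
At $r=s$ we have $u=f=0$, so $v=Du$ and $D^2u=-\mu Du$. Thus $v$ obeys the boundary condition
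\begin{equation}\label{bc}
Dv=(1-\mu-ip_0)v\qquad\text{at }r=s .
\end{equation}

We apply \eqref{im} with $w=r^{-2-\delta}K$. Here $w=r^{-\delta}(\omega+O(nr^{-2}))$ and $w_r=r^{-1-\delta}(-\delta\omega+O(nr^{-2}))$. By \eqref{bc}, the boundary term is $-s^{-2-\delta}K^2|v|^2\leq0$. Therefore
\[
2\|r\omega v\|^2\leq\delta\|r\omega v\|\|Dv\|+Cs^{-1}X(v)^2+C\|g\|X(v).
\]
Next we apply \eqref{re} with $w=r^{-1-\delta}$. We have $\lambda-p_0^2=n^2-2r^2\omega^2+O(n^2/r)$. Since $n\geq1$, the term containing $w_r$ is at most $\frac{1+\delta}2X(v)^2$. The boundary term is $O(s^{-2-\delta}|v(s)|^2)$, which is $O(s^{-2}X(v)^2)$ by the trace inequality on $[s,2s]$. So
\begin{equation}\label{lag}
\tfrac{1-\delta}2X(v)^2\leq2\|r\omega v\|^2+Cs^{-1}X(v)^2+\|g\|X(v).
\end{equation}
Now $\delta\|r\omega v\|\|Dv\|\leq\frac\delta2X(v)^2$ and $\delta\leq\frac14$. For large $R_0$ the last two displays therefore give $X(v)\lesssim\|g\|$.

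To recover $u$, apply \eqref{im} to $Pu=f$ with $w=\omega r^{-\delta}$. Since $\sD\Im(\bar uDu)=K|u|^2+\sD\Im(\bar uv)$, division by $\delta$ gives
\[
\int r^{-1-\delta}\omega K|u|^2\leq\big(\|v\|+\delta^{-1}\|f\|\big)\|r\omega u\| .
\]
The left hand side is $\|r\omega u\|^2+O(s^{-1}X(u)^2)$. The estimate \eqref{lag} also holds with $(v,g)$ replaced by $(u,f)$. Hence, for large $R_0$,
\[
X(u)\lesssim\|v\|+\delta^{-1}\|f\|\lesssim\nu^{-1}X(v)+\delta^{-1}\|f\| .
\]
Combining this with $X(v)\lesssim\|g\|$ and \eqref{gbound}, and absorbing $s^{-1}X(u)$, we find
\[
X(u)+\nu^{-1}X(v)\lesssim\delta^{-1}\|f\|+\nu^{-1}\|Vf\|.
\]
Finally, $\|V\nabla u\|\lesssim X(v)+X(u)$ by \eqref{WY} and \eqref{asym}.
\end{proof}

\subsection{Two estimates in the inner region}
The first is an elliptic estimate which holds up to the horizon.

\begin{lemma}\label{elliptic}
If $u$ is regular, $Pu=f$ and $s\geq4$, then $\|V\nabla u\|_{\leq2s}\lesssim\|f\|+(\nu+s|\omega|)\|\nabla u\|_{\leq4s}$.
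\end{lemma}

\begin{proof}
Call the right hand side $B$, and note that $|K|/r+r|\omega|\lesssim\nu+s|\omega|$ for $r\leq4s$. By \eqref{ode2},
\[
Y(\Delta Yu)-\lambda u=f+2iKYu+2i\omega ru,
\]
and the right hand side has norm $O(B)$ on $\{r\leq4s\}$. Multiply by $\zeta^2r^{-1-\delta}\bar u$, where $\zeta=1-\chi_{2s}$, and integrate by parts. There is no boundary term, since $\Delta(r_+)=0$. We obtain
\[
\|\zeta\sD\,Yu\|^2+\lambda\|\zeta u\|^2\lesssim B\|\zeta u\| .
\]
Thus $\lambda\|\zeta u\|\lesssim B$, and then $\sqrt\lambda\,\|\zeta\sD\,Yu\|\lesssim B$. The equation now gives $\|\zeta\Delta YYu\|\lesssim B$. As $V=(\Delta Y-2iK)/r$, these bounds control every component of $V\nabla u$.
\end{proof}

The second concerns the lowest angular mode at low frequency. For this mode Lemma \ref{far} is available only beyond $r\sim1/|\omega|$.

\begin{lemma}\label{low}
After increasing $R_0$, the following holds. Let $m=0$, $\lambda\leq\omega^2$ and $s=1/|\omega|\geq R_0$. If $u$ is regular and outgoing, and $f=Pu$ is supported in $\{r\leq2s\}$, then $\|\nabla u\|_{\leq4s}\lesssim\|f\|$.
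\end{lemma}

\begin{proof}
Integrating \eqref{ode2} from the horizon gives $|\Delta Yu|(r)\leq\int_{r_+}^r(|f|+3|r'\omega u|)\,dr'$. We have $\Delta\approx r(r-r_+)$, and the weight $r^{-1-\delta}$ is decreasing. So the classical Hardy inequality yields, for any $r_1$,
\begin{equation}\label{h1}
\|rYu\|_{\leq r_1}\lesssim\|f\|+\|r\omega u\|_{\leq r_1}.
\end{equation}
Integrating $\partial_r(r^{2-\delta}|u|^2)$ and using $\partial_r|u|^2=2\Re(\bar uYu)$, we also get
\[
\|r\omega u\|_{\leq r_1}\lesssim r_1^{-\delta/2}|r_1\omega u(r_1)|+r_1|\omega|\,\|rYu\|_{\leq r_1}.
\]
Take $r_1=\eta s$, with $\eta>0$ a constant so small that the last term can be absorbed by means of \eqref{h1}. Require $\eta R_0\geq4$. Then
\begin{equation}\label{h2}
\|r\omega u\|_{\leq4s}\lesssim\|f\|+s^{-\delta/2}\sup_{r\geq\eta s}|r\omega u| .
\end{equation}

To bound the supremum, let $\psi=\varpi u$ and let primes denote $d/dr^\star$. Then
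\begin{equation}\label{schr}
\psi''+\omega^2\psi=\frac{\Delta}{\varpi^3}f+\Big(\frac{\Delta\lambda}{\varpi^4}+\frac{\varpi''}\varpi\Big)\psi,\qquad \frac{\varpi''}\varpi=O(\Delta r^{-5}).
\end{equation}
Hence $e=(|\psi'|^2+\omega^2|\psi|^2)^{1/2}$ satisfies $|e'|\lesssim|f|/r+(|\omega|r^{-2}+sr^{-3})e$. The coefficient of $e$ has bounded integral over $r\geq\eta s$. Gr\"onwall's inequality, applied from infinity, gives
\[
\sup_{r\geq\eta s}|r\omega u|\lesssim|\omega c_\infty|+s^{\delta/2}\|f\| .
\]
Finally, integrating $\partial_r(\Delta\Im(\bar uu_r))=\Im(\bar uf)$ gives $\omega(|c_\infty|^2+|\varpi u|^2(r_+))=\int\Im(\bar uf)\,dr$. Thus $|\omega c_\infty|^2\lesssim s^\delta\|f\|\|r\omega u\|_{\leq4s}$. Inserting these bounds into \eqref{h2} gives $\|r\omega u\|_{\leq4s}\lesssim\|f\|$. The other components of $\nabla u$ are controlled by \eqref{h1} and $\lambda\leq\omega^2$.
\end{proof}

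\subsection{The commuted estimate at trapped frequencies}
The next lemma is the argument of \cite{HK20,HK23} with the weight $r^{-\delta}$ inserted. It fixes $\delta_0$.

\begin{lemma}\label{trapped}
There is $\delta_0\in(0,\frac14]$ such that for $\delta\leq\delta_0$, for frequencies in the support of $\Theta$, and for regular outgoing $u$ with $Pu=f$,
\[
\|\Omega W\nabla u\|+\|\omega Wu\|\lesssim\|\Omega Wf\|+\|\nabla u\| .
\]
\end{lemma}

\begin{proof}
Let $v=Wu$, and let $g$ be the right hand side of \eqref{commuted}. Since $G_{rr}=O(|\omega|)$, we have $\|\Omega g\|\lesssim\|\Omega Wf\|+\|\nabla u\|$. By (W2), $v=\sD\,(Yu-i\Delta^{-1}(K+G)u)$ is $\sD$ times a regular function. So \eqref{im} and \eqref{re} hold on $(r_+,\infty)$ without boundary terms, and all integrals converge.

With $w=\omega r^{-\delta}$, \eqref{im} and (W3) give
\[
\|\Omega^{-1}r\omega v\|\lesssim\delta\|Dv\|+\|\Omega g\| .
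\]
With $w=r^{-1-\delta}$ in \eqref{re}, we use $D\mu<0$, $|p_0|\lesssim\Omega^{-1}r|\omega|$ and $|\omega|\geq1$ to obtain
\[
\|Dv\|+\|\sqrt\lambda\,v\|\lesssim\|\Omega^{-1}r\omega v\|+\|\Omega g\| .
\]
For small $\delta_0$, all three norms of $v$ are therefore $O(\|\Omega g\|)$. The lemma follows from \eqref{WY}, because $Dp+Dp_0=O(r|\omega|)$ by (W2).
\end{proof}

\subsection{Proof of Theorem \ref{free}}\label{sec:free}
Fix a compact interval $J\subset(r_+,\infty)$ containing $I$ in its interior, and fix $R\geq\max(R_0,4)$ with $J\subset(r_+,R)$. We claim that every regular outgoing $u$, with $f=Pu$, satisfies
\begin{equation}\label{odeest}
\tn{\nabla u}\lesssim\delta^{-1}\tn f .
\end{equation}
Call the frequency \emph{exceptional} if $\lambda+R^2\omega^2<1$. By \eqref{eigen} this forces $\ell=m=0$ and $\lambda\leq\omega^2$. Set $s=1/|\omega|$ for exceptional frequencies and $s=R$ otherwise. In both cases $s\geq R$, $\lambda+s^2\omega^2\geq1$ and $s|\omega|\lesssim\nu$. Put
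\[
N=\tn f,\qquad H=N+\|\nabla u\|_{\leq4s}.
\]
The commutator $[P,\chi_s]=2(D\chi_s)D+D^2\chi_s+\mu D\chi_s$ is supported in $[s,2s]$, where $n\geq1$. Hence, for any function $h$,
\begin{equation}\label{cut}
|[P,\chi_s]h|\lesssim|\nabla h|,\qquad |V[P,\chi_s]h|\lesssim|V\nabla h|+|\nabla h| .
\end{equation}

\medskip\noindent\emph{Step 1: Reduction to a local bound.}
Lemma \ref{elliptic} gives $\nu^{-1}\|V\nabla u\|_{\leq2s}\lesssim H$. Applying Lemma \ref{far} to $\chi_su$ and using \eqref{cut}, we get $\|\nabla u\|+\nu^{-1}\|V\nabla u\|\lesssim\delta^{-1}H$. Lemma \ref{trapped}, multiplied by $\Theta$, then gives
\begin{equation}\label{step1}
\tn{\nabla u}+\Theta\|\omega Wu\|\lesssim\delta^{-1}H .
\end{equation}
It remains to show that $H\lesssim N$.

\medskip\noindent\emph{Step 2: Removing the distant part of the source.}
Let $u_1$ be the solution from Lemma \ref{far} with source $\chi_sf$. Apply that lemma with $\delta_0$ in place of $\delta$. The weight $s^{\delta_0-\delta}r^{-\delta_0}$ is at most $r^{-\delta}$ on $[s,\infty)$, and is comparable to it on $[s,4s]$. We conclude that
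\begin{equation}\label{u1}
\|\nabla u_1\|_{[s,4s]}\lesssim N,
\end{equation}
with no factor $\delta^{-1}$. The function $u_2=u-\chi_su_1$ is regular and outgoing. Its source $f_2=(1-\chi_s^2)f-[P,\chi_s]u_1$ is supported in $\{r\leq2s\}$, and $\|f_2\|\lesssim N$. For exceptional frequencies, Lemma \ref{low} applied to $u_2$ now gives $H\lesssim N$.

From now on $s=R$. The norm $\|\nabla u\|_{\leq4R}$ is then independent of $\delta$ up to constants, while $N$ decreases in $\delta$. In proving $H\lesssim N$ we may therefore assume $\delta=\delta_0$.

Apply Theorem \ref{blackbox}, with $R_1=4R$, to $e^{-i\omega t+im\varphi}S_{m\ell}u_2$. This function is smooth on $\mathcal M$, and it has finite flux through $\mathcal S$ because $u_2$ is outgoing. Divide by $\tau$ and let $\tau\to\infty$. This gives
\[
\|\nabla u_2\|^2_{[r_+,4R]\setminus I}+\|u_2\|_{\leq4R}^2\lesssim\|f_2\|\big(\|\nabla u_2\|_{\leq4R}+\|f_2\|\big).
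\]
Together with \eqref{u1} it implies
\begin{equation}\label{outside}
\|\nabla u\|^2_{[r_+,4R]\setminus I}+\|u\|_J^2\lesssim NH .
\end{equation}

\medskip\noindent\emph{Step 3: The interval $I$.}
On $J$, the function $\tilde u=\Delta^{1/4}u$ satisfies $D^2\tilde u+q\tilde u=\Delta^{1/4}f+O(1)\tilde u$, where $q=p_0^2-\lambda$. For real $y$ and $h$ let $Q=y(|D\tilde u|^2+q|\tilde u|^2)+h\Re(\bar{\tilde u}D\tilde u)$. Then
\begin{align*}
DQ&=\mathcal Q+Dh\,\Re(\bar{\tilde u}D\tilde u)+\Re\big((2yD\bar{\tilde u}+h\bar{\tilde u})(D^2\tilde u+q\tilde u)\big),\\
\mathcal Q&:=(Dy+h)|D\tilde u|^2+\big((Dy-h)q+yDq\big)|\tilde u|^2 .
\end{align*}
Let $\zeta\in C_c^\infty(J)$ equal $1$ on $I$, and integrate against $\zeta\,dr/\sD$. The terms on $J\setminus I$ are controlled by \eqref{outside}. Each remaining error term contains a factor $\|u\|_J+\|f\|\lesssim(NH)^{1/2}$. Thus, if $y$ and $h$ are uniformly bounded in $C^1(J)$,
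\begin{equation}\label{Q}
\int_I\mathcal Q\,\frac{dr}{\sD}\lesssim N^{1/2}H^{3/2}.
\end{equation}
The choice $y=0$, $h=1$ gives
\begin{equation}\label{lagI}
\|\nabla u\|_I^2\lesssim\|p_0u\|_I^2+\|\omega u\|_I^2+N^{1/2}H^{3/2}.
\end{equation}
We distinguish three cases.

\emph{(a) $\Theta_0(z)\neq1$.} On $I$, the function $z-z_*(r)$ has a fixed sign and $|z-z_*(r)|\gtrsim1+|z|$. By \eqref{Dp0}, one of the two functions $y=\pm p_0/(\omega(1+|z|))$ has $Dy\gtrsim1$ on $I$. Taking $h=2Dy$ gives
\[
\mathcal Q=Dy\,\big(3|D\tilde u|^2+(p_0^2+\lambda)|\tilde u|^2\big).
\]
By \eqref{eigen}, $r^2|\omega|\leq|K|+|a|\sqrt\lambda$, so $\omega^2\lesssim p_0^2+\lambda$ on $I$. Hence $\|\nabla u\|_I^2\lesssim N^{1/2}H^{3/2}$.

\emph{(b) $\Theta_0(z)=1$ and $|\omega|\leq2$.} Here $p_0$ and $\omega$ are bounded on $I$. The same bound follows from \eqref{lagI} and \eqref{outside}.

\emph{(c) $\Theta=1$.} Take $y=p/\omega$ and $h=Dy$. By (W1), $\mathcal Q=2Dy\,(|D\tilde u|^2+p^2|\tilde u|^2)$. Thus (W3), \eqref{Q} and \eqref{outside} give $\|pu\|_J^2\lesssim N^{1/2}H^{3/2}$. Since $D|u|^2=2\Re(\bar uWu)$,
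\[
\int\zeta\,\omega Dp\,|u|^2\frac{dr}{\sD}=-\int\omega p\,\big(D\zeta\,|u|^2+2\zeta\Re(\bar uWu)\big)\frac{dr}{\sD}.
\]
Using (W3), \eqref{outside}, and \eqref{step1} with $\delta=\delta_0$, we deduce
\[
\|\omega u\|_I^2\lesssim NH+\|pu\|_J\|\omega Wu\|\lesssim N^{1/4}H^{7/4}.
\]
As $|p_0|\lesssim|\omega|$ on $I$, \eqref{lagI} gives the same bound for $\|\nabla u\|_I^2$.

In every case $H^2\lesssim N^{1/4}H^{7/4}$. Hence $H\lesssim N$, and \eqref{odeest} follows.

\medskip\noindent\emph{Step 4: Summation.}
The operators $V$, $\nu^{-1}$ and $A$ do not depend on $\ell$, and they commute with $Z_3$ and $Z_4$. By Plancherel's theorem and the formula for the quadratic form of $\mathcal L$,
\[
\tn{Z\phi}^2\lesssim\int d\omega\sum_{m,\ell}\tn{\nabla u}^2,\qquad \int d\omega\sum_{m,\ell}\tn f^2\approx\tn{\rho^2\Box_g\phi}^2 .
\]
The coefficients $u$ are regular and outgoing for almost every $\omega$, so \eqref{odeest} proves Theorem \ref{free}. \qed

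\subsection{Proof of Theorem \ref{main}}
We first show that multiplication by the coefficients of $\beta$ is bounded.

\begin{lemma}\label{product}
If $|b|+|Tb|+|a\Phi b|+|Vb|\leq1$, then $\tn{bf}\lesssim\tn f$.
\end{lemma}

\begin{proof}
We work in the variables $(t,\varphi)$ at fixed $(r,\theta)$. The Leibniz rule gives $\|\nu(\bar bh)\|\lesssim\|\nu h\|$, so by duality $\|\nu^{-1}(bh)\|\lesssim\|\nu^{-1}h\|$. This bounds $\nu^{-1}V(bf)$.

The Calder\'on--Coifman--Meyer commutator theorem \cite[Section 3.6]{Taylor} states that the commutator of an operator with symbol in $S^1_{1,0}$ and a Lipschitz function is bounded on $L^2$. The bound depends only on the Lipschitz norm and on finitely many symbol seminorms. We apply it in $(t,\varphi)$ if $a\neq0$, and in $t$ alone if $a=0$.\footnote{The statement on the cylinder follows from the Euclidean one by localisation, since the kernels decay rapidly away from the diagonal.} It shows that $[\Theta(K-G)/r,b]$ is bounded, uniformly in $r$. It also shows that $[\Theta,b]X=[\Theta X,b]-\Theta\circ(Xb)$ is bounded for $X=T$ and $X=a\Phi$. Therefore $\|[\Theta,b]h\|\lesssim\|\nu^{-1}h\|$. The lemma now follows from
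\[
A(bf)=bAf+\Theta\big((Vb)f\big)+[\Theta,b]Vf+i\big[\Theta(K-G)/r,\,b\big]f . \qedhere
\]
\end{proof}

Let $\phi$ be as in Theorem \ref{main}. We may assume that $\mathcal E:=\mathbb D_\delta[\phi]+\mathbb N_\delta[F]$ is finite. By \eqref{beta} and \eqref{Vcomm}, the vector $\Psi=(\phi,T\phi,V\phi)$ satisfies
\[
|\Box_g\Psi|\lesssim r^{-1}|\partial\Psi|+|F|+|TF|+|VF| .
\]
Consider the initial layer $\mathcal U=\{0\leq t^*\leq r/5\}$. The causal past of $\mathcal U\cap\{r\approx2^j\}$ in $\{t^*\geq0\}$ lies in a region where $r\approx2^j$ and $t^*\lesssim2^j$. There the standard energy estimate and Gr\"onwall's inequality apply with constants independent of $j$. We recover $\phi$ itself by integrating $T\phi$. Summing over $j$ gives
\begin{equation}\label{layer}
\int_{\mathcal U}r^{-1-\delta}\big(|Z\Psi|^2+|\phi|^2\big)\,dt^*dr\,d\sigma\lesssim\mathcal E .
\end{equation}

Let $\kappa=\chi(10t^*/r)$ and $\psi=\kappa\phi$, extended by zero to the past. Then
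\[
\rho^2\Box_g\psi=\epsilon\sum_jb_jZ_j\psi+f_0,\qquad f_0=\kappa\rho^2F+\sum_jc_jZ_j\phi+c_0\phi .
\]
The coefficients $c_0,\dots,c_4$ are supported in $\mathcal U$, and are bounded together with their $T$- and $V$-derivatives. By \eqref{layer}, $\|f_0\|+\|Tf_0\|+\|Vf_0\|\lesssim\mathcal E^{1/2}$. Since $\Theta|K-G|\lesssim|\omega|$, it follows that $\tn{f_0}\lesssim\mathcal E^{1/2}$.

We do not yet know that $\tn{Z\psi}$ is finite, so we truncate the right hand side, as in \cite{HK23}. For $k\geq1$ let $\eta_k=(1-\chi(t^*/k))(1-\chi(r/k))$. Then $T\eta_k$ and $V\eta_k$ are bounded uniformly in $k$, and $\Phi\eta_k=0$. Let $\psi_k$ be the solution of
\[
\rho^2\Box_g\psi_k=\eta_k\Big(\epsilon\sum_jb_jZ_j\psi_k+f_0\Big)
\]
which vanishes for $t^*\leq0$. The right hand side is smooth and compactly supported. Theorem \ref{free} and Lemma \ref{product} show that $\tn{Z\psi_k}$ is finite and that
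\[
\tn{Z\psi_k}\lesssim\delta^{-1}\big(\epsilon\tn{Z\psi_k}+\mathcal E^{1/2}\big).
\]
If $\epsilon\leq c\delta$ with $c$ small, the first term can be absorbed. By domain of dependence, $\psi_k=\psi$ on any given compact set once $k$ is large. Fatou's lemma and \eqref{layer} therefore give $\mathbb I_\delta[\phi]\lesssim\delta^{-2}\mathcal E$.

Finally, let $\mathbf N$ be a stationary future-directed timelike vectorfield on $\mathcal M$ which equals $T$ for large $r$. The deformation tensor of $r^{-\delta}\mathbf N$ is $O(r^{-1-\delta})$. The associated energy identity, applied on an exhaustion by domains of dependence, gives
\[
\mathbb E_\delta[\phi](\tau)\lesssim\mathbb E_\delta[\phi](0)+\mathbb I_\delta[\phi]+\mathbb N_\delta[F].
\]
This completes the proof of \eqref{mainest}. \qed

\section{Proof of Proposition \ref{sharp}}\label{sec:sharp}
\emph{(i)} Let $0\neq h\in C_c^\infty(\mathbb R)$ and $\phi=\chi(r/4)\,r^{\epsilon/2-1}h(t-r^\star)$. In the coordinates $(t-r^\star,r,\theta)$, and on axisymmetric functions,
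\[
\rho^2\Box_g=\partial_r\Delta\partial_r-2\varpi^2T\partial_r-2rT-\mathcal L .
\]
Hence $\rho^2\Box_g\phi=-\epsilon rT\phi+O(r^{\epsilon/2-1})$. So $\phi$ solves \eqref{perturbed} with $F,TF,VF=O(r^{\epsilon/2-3})$, supported where $t-r^\star$ is bounded. The data have compact support, and $\mathbb N_\delta[F]<\infty$. On the other hand, $\mathbb I_\delta[\phi]\gtrsim\int^\infty r^{\epsilon-\delta-1}dr=\infty$.

\medskip\noindent\emph{(ii)} We look for $\phi=e^{\sigma t}S(\theta)\psi(r)/\varpi$ with $\sigma>0$. Here $S$ is the ground state of $-\Delta_{S^2}-a^2\sigma^2\sin^2\theta$. Its eigenvalue $\lambda(\sigma)\in[-a^2\sigma^2,0]$ is continuous in $\sigma$. As in \eqref{schr}, the equation becomes $L_\sigma\psi=0$, where
\[
L_\sigma=-\frac{d^2}{dr^{\star2}}+\sigma^2+\frac{\varpi''}\varpi+\frac\Delta{\varpi^4}\big(\lambda(\sigma)-\epsilon\sigma r\gamma\big).
\]
This operator is self-adjoint on $L^2(dr^\star)$, with essential spectrum $[\sigma^2,\infty)$. The bottom $e(\sigma)$ of its spectrum is continuous in $\sigma$.

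Since $a^2\Delta/\varpi^4\leq\frac12$, we have $e(\sigma)\geq\frac12\sigma^2-C\sigma-C$, which is positive for large $\sigma$. For small $\sigma$, a rescaled bump function supported in $1\leq\sigma r^\star\leq2$ gives $e(\sigma)\leq\sigma^2(C-C^{-1}\epsilon\inf\gamma)$, the infimum being taken over that interval. This is negative once $\sigma$ is small enough.

Hence $e(\sigma)=0$ for some $\sigma>0$, and $0$ is then an eigenvalue. The eigenfunction decays exponentially as $r\to\infty$. At the regular singular point $r_+$ it equals $e^{\sigma r^\star}$ times a smooth function of $r$. Thus $\phi$ is smooth on $\mathcal M$.

\medskip\noindent\emph{(iii)} Following von Neumann and Wigner \cite{vNW}, we choose the solution first and read off the coefficients. Take $m=0$ and $\omega$ near $1$ with $\Im\omega\geq0$. The lowest angular eigenvalue at $\omega=1$ is simple, so it continues analytically, together with its eigenfunction $S$. Let $u_H$ and $u_\infty$ be normalised regular and outgoing solutions of $Pu=0$, respectively. On compact subsets of $(r_+,\infty)$, they and their derivatives depend continuously on $\omega$. For small $\eta>0$ set
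\[
u=u_H\cos\vartheta+u_\infty\sin\vartheta,\qquad \vartheta=\tfrac\pi2\chi(\eta\log r),\qquad f=Pu,\qquad \mathcal N=|r\omega u|^2+|rYu|^2 .
\]

At $\omega=1$ the fluxes of $u_H$ and $u_\infty$ have opposite signs, so these solutions are independent. The functions $\varpi u_H$ and $\varpi u_\infty$ are bounded with all their $r^\star$-derivatives, and have a constant non-zero Wronskian. The derivatives of $\vartheta$ are $O(\eta/r)$. On the interval $1\leq\eta\log r\leq2$, which contains the support of $f$, we therefore have
\[
|f|+|f_r|\lesssim\eta,\qquad \mathcal N\approx1,\qquad |\partial_r(ru)|+|\partial_r(rYu)|\lesssim1,
\]
uniformly in small $\eta$. For fixed $\eta$, these bounds persist for $\omega=1+i\sigma$ with $\sigma>0$ sufficiently small. Define
\[
b_1=\frac{\overline{(-ir\omega u)}\,f}{\epsilon\mathcal N},\qquad b_2=\frac{\overline{(rYu)}\,f}{\epsilon\mathcal N},\qquad b_3=b_4=0 .
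\]
Then $\phi=e^{-i\omega t}Su$ solves \eqref{perturbed} with $F=0$. It is smooth on $\mathcal M$, decays exponentially in $r$ and grows exponentially in time. Moreover $|b_j|+|\partial_rb_j|\lesssim\eta/\epsilon$, so it suffices to take $\eta\ll\epsilon$. \qed

\section{Final Comments}\label{sec:final}
The short-range results \cite{HK20,HK23} also control $\phi$ itself and admit a zeroth order term in the equation. With the weights of Theorem \ref{main}, neither is possible. To see this, take $0\neq h\in C_c^\infty((r_+,\infty))$ and $\epsilon>0$ small. Set $u_0=1+\epsilon h$ and $q=\Box_gh/u_0$, so that $\Box_gu_0=\epsilon qu_0$. For $0\neq\chi_0\in C_c^\infty((1,2))$ and large $s$, the function
\[
\phi_s=\chi_0(t^*/s)\,(1-\chi_s)\,u_0
\]
has trivial data. The source $F_s=(\Box_g-\epsilon q)\phi_s$ and its $T$- and $V$-derivatives are $O(s^{-1})$ in a fixed bounded range of $r$, and $O(s^{-2})$ elsewhere. Hence $\mathbb N_\delta[F_s]\lesssim s^{1-\delta}$, whereas $\mathbb I_\delta[\phi_s]\gtrsim\epsilon^2s$. So an arbitrarily small compactly supported potential destroys \eqref{mainest}. Taking $u_0=1$ instead shows that a local $L^2$ norm of $\phi$ cannot be added to the left hand side. This is why the lowest mode required the separate Lemma \ref{low}. At the critical rate it matters that constants solve the homogeneous equation.

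Two further differences from \cite{HK20} should be noted. Assumption \eqref{beta} includes a bound on $Tb_j$, whereas \cite{HK20} differentiates $\beta$ only along its commutator. Also, we have not derived pointwise decay rates. The profile $r\phi\sim r^{\epsilon/2}$ in the proof of Proposition \ref{sharp}(i) suggests that the $r^p$-method would have to be modified for that purpose.

\end{document}
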